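\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\poi}{\mathbin{;}}
\newcommand{\tns}{\oplus}
\newcommand{\FH}{\mathbf{H}}
\newcommand{\Frob}{\mathbf{Frob}}
\newcommand{\Csp}{\mathsf{Csp}_D(\mathbf{Hyp}_{C,\Sigma})}
\newcommand{\sem}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\name}[1]{\ulcorner #1\urcorner}

\title{String Diagram Rewriting with Frobenius Structure:\\ A Short Proof from the Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
String diagrams modulo the laws of a special commutative Frobenius algebra can be represented by hypergraphs with interfaces. Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi showed that the representation is exact, and that it turns diagram rewriting into double-pushout rewriting. The usual proofs start from a classification of the diagrams made of Frobenius generators alone, either as cospans of sets or by the spider theorem.

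We give a short proof that needs no such classification and works for any set of colours. It uses a normal form in which all the wiring is done by copying. Only one step in reaching this form requires a calculation, and that calculation involves at most two nodes. The rewriting theorem then follows by regrouping a colimit.
\end{abstract}

\section{Introduction}

A Frobenius algebra lets the wires of a string diagram branch, merge, begin and end. Its laws are meant to say that a tangle of such wires is just a junction, so that a diagram is nothing more than a hypergraph, with junctions as nodes and boxes as hyperedges. The main result of \cite{BGKSZ} makes this precise, in two parts:
\begin{enumerate}
\item[(i)] string diagrams modulo Frobenius structure form a PROP isomorphic to that of discrete cospans of hypergraphs \cite[Theorem~4.1, Proposition~4.4]{BGKSZ};
\item[(ii)] under this isomorphism, a rewriting step on diagrams is the same as a double-pushout step on hypergraphs with interfaces \cite[Theorem~4.9, Proposition~4.10]{BGKSZ}.
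\end{enumerate}
We prove both parts, for arbitrary colours, signatures and rules, as Theorems~\ref{thm:iso} and~\ref{thm:rew}. We assume only the elementary language of symmetric monoidal categories and cospans.

The difficulty lies in showing that diagrams with isomorphic hypergraphs are equal. Our approach is to treat nodes as variables, and to use the following normal form.
\begin{quote}
\it Create each node once, copy it wherever it is needed, and let the boxes consume the copies.
\end{quote}
Copying obeys the laws of a cartesian product, so the middle stage is described completely by a list of nodes. We then add generators to a normal form one at a time. All but one of them merely edit the list or the collection of boxes. The exception is a cap, which equates two variables. If the variables are distinct, the Frobenius law substitutes one for the other. If they coincide, the special law removes the cap.

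Sections~\ref{sec:syn} and~\ref{sec:comb} fix the syntactic and the combinatorial definitions. Section~\ref{sec:equiv} contains the proof. Section~\ref{sec:multi} deduces a version for two Frobenius algebras on one sort, and explains why a sharper form of that extension, stated in \cite{BGKSZ}, fails for general rules.

\medskip
\noindent\textbf{Related work.}
Regarding (i), complete equations for hypergraphs go back to Bauderon and Courcelle \cite{BC}. Their syntax has reindexing and fusion of interface nodes as primitives, and our operations on lists mirror these. Presentations by finitely many structural generators appear in \cite{GH,BK,RSW}; see \cite{Kal} for a recent comparison. The proofs in \cite{BGKSZ,Zan} cut a cospan into two layers of wiring and a layer of boxes. They import the theorem that cospans of finite sets form the PROP of special commutative Frobenius algebras \cite{BG,Lack,RSW}, which Lack obtains from a distributive law. One must also check that the resulting inverse respects composition. Kissinger \cite{Kis} starts from the spider theorem, and Wilson and Zanasi \cite{WZ} develop a calculus of spiders and cospans. Here there are no distributive laws, no induction on connected diagrams, and no composition of two general normal forms. The theorem on cospans of sets is the case of the empty signature.

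The ingredients we use are old. Lemma~\ref{lem:copy} is Fox's observation on comonoids \cite{Fox}, and we include its proof. Bending wires with a Frobenius algebra is due to Carboni and Walters \cite{CW}. Presenting a diagram as a family of boxes and a single wiring is the viewpoint of Fong and Spivak \cite{FS}. The reading of nodes as variables and of caps as equalities comes from conjunctive queries \cite{CM,BSS}. Showing that normal forms of states are closed under the generators is a familiar way to prove completeness of graphical calculi, as in \cite{Had}. Our contribution is to combine these so that the Frobenius reasoning shrinks to Lemma~\ref{lem:cap}.

Regarding (ii), the idea that a pushout complement is a context is already in \cite{BC,GH,BGKSZ}. We compare the two notions of context directly on hypergraphs, which avoids any further manipulation of diagrams.

\section{Syntactic foundations}\label{sec:syn}

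Fix a set $C$ of colours and a signature $\Sigma$ of operations $o\colon u\to v$, where $u,v$ are words over $C$. A \emph{$C$-coloured PROP} is a symmetric strict monoidal category whose objects are these words, with $\tns$ given on objects by concatenation. We write $0$ for the empty word, $\sigma$ for symmetries and $f\poi g$ for ``$f$, then $g$''. A \emph{state} is an arrow with domain $0$.

\begin{definition}
The PROP $\FH$ of \emph{string diagrams modulo Frobenius} is generated by $\Sigma$ and, for each colour $c$, a commutative monoid $(\mu\colon cc\to c,\ \eta\colon 0\to c)$ and a cocommutative comonoid $(\delta\colon c\to cc,\ \epsilon\colon c\to 0)$, subject to the Frobenius and special laws
\[
(\delta\tns\id)\poi(\id\tns\mu)=\mu\poi\delta=(\id\tns\delta)\poi(\mu\tns\id),
\qquad \delta\poi\mu=\id .
\]
\end{definition}

In the notation of \cite{BGKSZ} this is $\mathbf S_{C,\Sigma}+_C\Frob_C$, or $\mathbf S_\Sigma+\Frob$ when there is one colour. Every word inherits the same structure letter by letter, for instance $\eta_{uv}=\eta_u\tns\eta_v$ and $\delta_{uv}=(\delta_u\tns\delta_v)\poi(\id\tns\sigma_{u,v}\tns\id)$. Define the \emph{cup} $\cup=\eta\poi\delta$ and the \emph{cap} $\cap=\mu\poi\epsilon$. Then
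\begin{gather}
(\id\tns\delta)\poi(\cap\tns\id)=\mu, \label{eq:mu}\\
(\id\tns\cup)\poi(\cap\tns\id)=\id=(\cup\tns\id)\poi(\id\tns\cap), \label{eq:snake}\\
\delta\poi\cap=\epsilon. \label{eq:loop}
\end{gather}
Equation \eqref{eq:mu} is the Frobenius law followed by $\epsilon\tns\id$. Precomposing it with $\id\tns\eta$ gives the first half of \eqref{eq:snake}, and the second half is its mirror image. Equation \eqref{eq:loop} is the special law followed by $\epsilon$.

The \emph{name} of $a\colon u\to v$ is the state $\name a=\cup_u\poi(\id_u\tns a)\colon 0\to uv$. By \eqref{eq:snake}, naming is a bijection $\FH(u,v)\to\FH(0,uv)$, with inverse $s\mapsto(\id_u\tns s)\poi(\cap_u\tns\id_v)$. Similarly, an operation $o\colon u\to v$ can be recovered from $\hat o=(o\tns\id_v)\poi\cap_v\colon uv\to 0$, as
\begin{equation}\label{eq:op}
o=(\id_u\tns\cup_v)\poi(\hat o\tns\id_v).
\end{equation}

\begin{definition}
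A \emph{rule} is a pair of arrows $l,r\colon u\to v$ in a PROP. For $a,b\colon u'\to v'$, we write $a\Rightarrow_{\langle l,r\rangle}b$ if there are a word $w$ and arrows $a_1\colon u'\to wu$ and $a_2\colon wv\to v'$ with
\[
a=a_1\poi(\id_w\tns l)\poi a_2,\qquad b=a_1\poi(\id_w\tns r)\poi a_2 .
\]
\end{definition}

\section{Combinatorial foundations}\label{sec:comb}

A \emph{hypergraph} has a finite set of coloured nodes and a finite set of hyperedges. Each hyperedge has a label $o\colon u\to v$ in $\Sigma$ and a list of nodes whose colours spell $uv$, namely its sources followed by its targets. Morphisms preserve colours, labels and lists. This defines the category $\mathbf{Hyp}_{C,\Sigma}$.

We identify a word $w$ with the discrete hypergraph on its positions. A morphism $x\colon w\to G$ is then a \emph{list} of nodes of $G$ whose colours spell $w$, possibly with repetitions. The copairing of two lists is their concatenation $xy$. For discrete $K$, the pushout $A+_KB$ is the disjoint union of $A$ and $B$ with the two images of each node of $K$ identified.

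\begin{definition}
The PROP $\Csp$ has as arrows $u\to v$ the isomorphism classes of cospans $u\to G\leftarrow v$. Composition is by pushout, $\tns$ is disjoint union, and the symmetries are the discrete cospans that swap two blocks.
\end{definition}

A state $0\to G\leftarrow J$ of this PROP is a \emph{hypergraph with interface} $J$.

\begin{definition}\label{def:dpoi}
Let $L\leftarrow K\to R$ be a span with $K$ a word. There is a \emph{double-pushout step with interface} (DPOI step) from $G\leftarrow J$ to $H\leftarrow J$ if there is a commutative diagram
\[
\xymatrix@R=14pt@C=26pt{
L\ar[d] & K\ar[l]\ar[d]\ar[r] & R\ar[d]\\
G & M\ar[l]\ar[r] & H\\
& J\ar[ul]\ar[u]\ar[ur] &
}
\]
in which both squares are pushouts. We write $(G\leftarrow J)\rightsquigarrow_{\langle L,R\rangle}(H\leftarrow J)$. No map is required to be injective.
\end{definition}

\section{Equivalence of the two descriptions}\label{sec:equiv}

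\subsection{Interpreting terms}

The interpretation $\sem{\cdot}\colon\FH\to\Csp$ sends $o\colon u\to v$ to $u\to O\leftarrow v$. Here $O$ is a single $o$-labelled hyperedge on distinct nodes, and the legs list its sources and its targets. Each Frobenius generator goes to the cospan of its type whose carrier is a single node. Both sides of every defining equation of $\FH$ evaluate to a one-node cospan, so $\sem\cdot$ is a well-defined morphism of PROPs.

Both $\sem{\cup_w}$ and $\sem{\cap_w}$ have carrier $w$, with the codiagonal $ww\to w$ as their non-empty leg. Hence $\sem{\hat o}=(uv\to O\leftarrow 0)$, where the left leg lists each node of $O$ once, and
\begin{equation}\label{eq:name}
\sem a=(u\xrightarrow{x}G\xleftarrow{y}v)\quad\text{implies}\quad
\sem{\name a}=(0\to G\xleftarrow{xy}uv).
\end{equation}

\subsection{Lists of nodes as diagrams}

We first turn a list into a diagram that copies, discards and reorders wires. This uses only the comonoid laws.

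\begin{lemma}\label{lem:copy}
To each list $x\colon w\to v$ one can assign an arrow $x^*\colon v\to w$ of $\FH$ so that
\begin{enumerate}
\item[(a)] $\id^*=\id$, \ $(y\poi x)^*=x^*\poi y^*$ \ and \ $(x+y)^*=x^*\tns y^*$;
\item[(b)] the codiagonal, the empty list and the block swaps give $\delta$, $\epsilon$ and the symmetries;
\item[(c)] $\sem{x^*}=(v\xrightarrow{\id}v\xleftarrow{x}w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $f\colon v\to w$ a \emph{homomorphism} if $f\poi\delta_w=\delta_v\poi(f\tns f)$ and $f\poi\epsilon_w=\epsilon_v$. Homomorphisms are closed under $\poi$ and $\tns$. They include identities, symmetries and $\epsilon$, and also $\delta$, by coassociativity and cocommutativity.

Let $w=c_1\cdots c_n$. Write $\pi_i$ for the homomorphism that applies $\epsilon$ to all wires but the $i$-th, and $\delta^n$ for the iterated comultiplication with $n$ outputs, where $\delta^0=\epsilon$. Given homomorphisms $f_i\colon v\to c_i$, the homomorphism $f=\delta_v^n\poi\bigoplus_i f_i$ has \emph{components} $f\poi\pi_i=f_i$, by the counit law. That law also gives $\id_w=\delta_w^n\poi\bigoplus_i\pi_i$. So every homomorphism $f\colon v\to w$ equals $\delta^n_v\poi\bigoplus_i(f\poi\pi_i)$, and is determined by its components.

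Put $x^*=\delta_v^n\poi\bigoplus_i\pi_{x(i)}$. Each equation in (a) and (b) compares two homomorphisms with the same components. For (c), $\sem{\delta_v^n}$ lists the nodes of $v$ $n$ times over, and $\sem{\pi_{x(i)}}$ keeps the entry $x(i)$ of the $i$-th copy.
\end{proof}

Let $V$ be a finite coloured set and $x\colon w\to V$ a list. Enumerate $V$, so that it becomes a word, and define the \emph{wiring}
\[
[x]_V=\eta_V\poi x^*\colon 0\to w .
\]
For example, on a single node $p$ we have $[p]=\eta$ and $[pp]=\cup$. By (a) and (b), changing the enumeration inserts a composite of symmetries after $\eta_V$, and this is absorbed by naturality of $\sigma$. So $[x]_V$ is independent of the enumeration and of the names of the nodes. By (a),
\begin{align}
[x]_V\poi y^*&=[y\poi x]_V, \label{eq:W1}\\
[x]_V\tns[y]_U&=[xy]_{V+U}. \label{eq:W2}
\end{align}
Thus wirings absorb copying and juxtaposition. They absorb caps as well.

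\begin{lemma}\label{lem:cap}
Let $p,q\in V$ have the same colour $c$, possibly with $p=q$, and let $\theta\colon V\to V'$ be the quotient identifying them. For every list $x$ in $V$,
\[
[pq\,x]_V\poi(\cap_c\tns\id)=[x\poi\theta]_{V'} .
\]
\end{lemma}

\begin{proof}
Let $z$ list each node of $V$ once, starting with those in $\{p,q\}$. Then $x=y\poi z$ for some $y$. By \eqref{eq:W1} and interchange, the claim for $x$ is the claim for $z$ followed by $y^*$, so we may take $x=z$. By \eqref{eq:W2}, the nodes outside $\{p,q\}$ now contribute the same tensor factor to both sides, so we may take $V=\{p,q\}$.

If $p=q$, then \eqref{eq:loop} gives
\[
[ppp]\poi(\cap\tns\id)=\cup\poi\bigl((\delta\poi\cap)\tns\id\bigr)=\cup\poi(\epsilon\tns\id)=[p].
\]
If $p\neq q$, then $[pqpq]=[ppqq]\poi(\sigma_{c,cc}\tns\id)$ and $[ppqq]=\cup\tns\cup$. Naturality of $\sigma$ and \eqref{eq:snake} give
\[
[pqpq]\poi(\cap\tns\id_{cc})=(\cup\tns\cup)\poi(\id\tns\cap\tns\id)=\cup=[pp].\qedhere
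\]
\end{proof}

\subsection{Characterisation of string diagrams}

\begin{definition}
Let $G\xleftarrow{x}w$ be a hypergraph with interface. Let $V$ be its set of nodes, and let its hyperedges, in some order, have labels $o_1,\dots,o_k$ and lists $y_1,\dots,y_k$. Its \emph{normal form} is the state
\[
N(G,x)=[x\,y_1\cdots y_k]_V\poi(\id_w\tns\hat o_1\tns\cdots\tns\hat o_k).
\]
\end{definition}

\begin{example}
For operations $f,g\colon c\to c$, the diagram $\delta\poi(f\tns g)\poi\mu$ denotes two parallel edges from an input node $p$ to an output node $q$. The corresponding normal form is $[pq\,pq\,pq]_{\{p,q\}}\poi(\id_{cc}\tns\hat f\tns\hat g)$. It can be read as the query $f(p,q)\wedge g(p,q)$ with answer $pq$.
\end{example}

\begin{theorem}\label{thm:iso}
$\sem\cdot\colon\FH\to\Csp$ is an isomorphism of coloured PROPs.
\end{theorem}

\begin{proof}
The functor is the identity on objects, so we must show that it is bijective on hom-sets. Naming is a bijection on diagrams, and concatenating the legs is a bijection on cospans. By \eqref{eq:name}, it therefore suffices to treat states. We show in three steps that $N$ is inverse to $\sem\cdot$ on states.

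\smallskip
\emph{Step 1: $N(G,x)$ depends only on the isomorphism class of $(G,x)$.}
Renaming nodes does not change the wiring. Exchanging two adjacent hyperedges swaps two blocks of the list, which by \eqref{eq:W1} inserts a symmetry. This makes no difference, because $\sigma\poi(\hat o_{i+1}\tns\hat o_i)=\hat o_i\tns\hat o_{i+1}$ by naturality, both factors having codomain $0$.

\smallskip
\emph{Step 2: $\sem{N(G,x)}$ is the hypergraph with interface $(G,x)$.}
By Lemma~\ref{lem:copy}(c), the wiring denotes the discrete hypergraph $V$ with interface $x\,y_1\cdots y_k$. The left leg of $\sem{\hat o_i}$ is bijective on nodes. So composing with it attaches an $o_i$-labelled hyperedge along $y_i$ and removes $y_i$ from the interface, without adding or merging nodes.

\smallskip
\emph{Step 3: every state is a normal form.}
By \eqref{eq:mu}, \eqref{eq:op} and Lemma~\ref{lem:copy}(b), the arrows $z^*$, $\eta_c$, $\cap_c$ and $\hat o$ generate $\FH$ under $\poi$ and $\tns$. By interchange, every arrow is a sequential composite of arrows $\id\tns g\tns\id$ with $g$ one of these. Symmetries, which are themselves of the form $z^*$, let us move $g$ to either end. Hence every arrow is a sequential composite of \emph{layers}
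\[
z^*,\qquad \eta_c\tns\id,\qquad \cap_c\tns\id,\qquad \id\tns\hat o .
\]
Since $\id_0$ is the normal form of the empty hypergraph, it is enough to show that a normal form followed by a layer $t$ is a normal form. Write $N(G,x)=[xy]_V\poi(\id\tns E)$, where $y=y_1\cdots y_k$ and $E=\hat o_1\tns\cdots\tns\hat o_k$. By interchange,
\[
N(G,x)\poi t=[xy]_V\poi(t\tns\id)\poi(\id\tns E).
\]
This is a normal form in each of the four cases.
\begin{itemize}
\item For $t=z^*$, equation \eqref{eq:W1} replaces $x$ by $z\poi x$.
\item For $t=\eta_c\tns\id$, equation \eqref{eq:W2} adds a fresh node to $V$ and puts it at the front of $x$.
\item For $t=\cap_c\tns\id$, Lemma~\ref{lem:cap} deletes the first two entries of $x$ and identifies those nodes throughout.
\item For $t=\id\tns\hat o$, split $x=x'y_0$, where $y_0$ is the part consumed by $\hat o$. The expression is $[x'y_0\,y]_V\poi(\id\tns\hat o\tns E)$, which has one more hyperedge, with label $o$ and list $y_0$.
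\end{itemize}

By Steps 1 and 2, $N$ is a well-defined section of $\sem\cdot$. By Step 3 it is surjective, so it is the inverse of $\sem\cdot$.
\end{proof}

\subsection{Characterisation of rewriting}

A rule $l,r\colon u\to v$ gives two hypergraphs $\sem{\name l}$ and $\sem{\name r}$ with interface $uv$, that is, a span $L\leftarrow uv\to R$.

\begin{theorem}\label{thm:rew}
For every rule $l,r\colon u\to v$ and all $a,b\colon u'\to v'$ in $\FH$,
\[
a\Rightarrow_{\langle l,r\rangle}b
\quad\text{iff}\quad
\sem{\name a}\rightsquigarrow_{\langle\sem{\name l},\,\sem{\name r}\rangle}\sem{\name b}.
\]
\end{theorem}

\begin{proof}
Call a cospan $uv\to M\leftarrow u'v'$ a \emph{context}. For a cospan $u\to X\leftarrow v$, let $M[X]\colon u'\to v'$ be the cospan with carrier $X+_{uv}M$ and legs inherited from $M$.

By Definition~\ref{def:dpoi} and \eqref{eq:name}, the right-hand side says that some operation $X\mapsto M[X]$ takes $\sem l$ to $\sem a$ and $\sem r$ to $\sem b$. By Theorem~\ref{thm:iso}, the left-hand side says the same of some operation $X\mapsto A\poi(\id_w\tns X)\poi B$, for cospans $u'\to A\leftarrow wu$ and $wv\to B\leftarrow v'$. We show that these are the same operations.

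Given $A$ and $B$, let $M=A+_wB$, with $u,u'$ mapped in through $A$ and $v,v'$ through $B$. Then $A\poi(\id_w\tns X)\poi B=M[X]$ for every $X$. Indeed, both are obtained from $A+X+B$ by identifying the two images of each position of $w$, $u$ and $v$.

Every context $M$ arises in this way. Let $w$ enumerate its nodes, and take $A=(u'\to M\leftarrow wu)$ and $B=(wv\to w\leftarrow v')$. Here $w$ is mapped by the enumeration in $A$ and by the identity in $B$, and the lists $u,u',v,v'$ are those of $M$. Then $A+_wB=M$ as a context.
\end{proof}

\section{Two Frobenius algebras on one sort}\label{sec:multi}

Let $\Sigma$ be single-sorted, and let $\mathbf M=\mathbf S_\Sigma+\Frob+\Frob$ have a second Frobenius algebra $(\mu',\eta',\delta',\epsilon')$ on the same sort. Following \cite[Section~6]{BGKSZ}, we give that algebra its own colour. Let $\mathbf D$ be the instance of $\FH$ with colours black and red, the operations $\Sigma$ on black wires, and two further operations, $\phi$ from black to red and $\psi$ from red to black. Let $\mathbf D_\Upsilon$ be its quotient by the equations $\Upsilon=\{\phi\poi\psi=\id,\ \psi\poi\phi=\id\}$.

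For a term $t$ of $\mathbf M$, form $t^\circ$ by replacing each primed generator with the red one, putting $\phi$ on each of its inputs and $\psi$ on each of its outputs. Write $G_t=\sem{\name{t^\circ}}$, and let $\approx$ be the equivalence relation generated by DPOI steps for the two rules $\Upsilon$.

\begin{corollary}
In $\mathbf M$ we have $a\Rightarrow_{\langle l,r\rangle}b$ iff $G_a\approx G\rightsquigarrow_{\langle G_l,G_r\rangle}H\approx G_b$ for some $G$ and $H$.
\end{corollary}

\begin{proof}
Frobenius algebras transport along isomorphisms, so $t\mapsto t^\circ$ is a symmetric monoidal functor $\mathbf M\to\mathbf D_\Upsilon$. Erasing colours and sending $\phi,\psi$ to identities gives a functor back, which takes $t^\circ$ to $t$. Both preserve rewriting steps. Hence $a\Rightarrow_{\langle l,r\rangle}b$ iff $a^\circ\Rightarrow_{\langle l^\circ,r^\circ\rangle}b^\circ$ in $\mathbf D_\Upsilon$.

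The latter means that there is such a step in $\mathbf D$ between arrows congruent modulo $\Upsilon$ to $a^\circ$ and $b^\circ$. This congruence is the equivalence relation generated by $\Rightarrow_\Upsilon$, since rewriting is closed under $\poi$ and $\tns$. Now apply Theorems~\ref{thm:iso} and~\ref{thm:rew} to $\mathbf D$.
\end{proof}

\begin{remark}
The last theorem of \cite[Section~6]{BGKSZ} asserts more. It moves the colour changers on the boundary of $l^\circ$ to the other side of the rule, and then requires $G$ to be the $\Upsilon$-normal form of $G_a$. Soundness of that procedure follows by erasing colours, as above. We do not prove its completeness, which fails for general rules.

For a counterexample, take $l=\mu'\poi\delta$, the left-hand side of the bialgebra law, and $a=\id$. Then $a=(\id\tns\eta')\poi l\poi(\id\tns\epsilon)$, so $a$ rewrites. However, $G_a$ is a single black node and is already $\Upsilon$-normal. The modified left-hand side still contains a red node, so it has no match in $G_a$. This does not affect (i) or (ii).
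\end{remark}

\section{Conclusions}

We have derived the correspondence between string diagrams modulo Frobenius and hypergraphs, together with the correspondence between their notions of rewriting, directly from the axioms. Each group of laws has one job. The comonoid laws make lists of nodes behave like lists of variables. The Frobenius law bends wires and eliminates an equality between two variables, and the special law eliminates an equality between a variable and itself. Once diagrams are known to be hypergraphs, syntactic contexts and pushout complements are two ways of grouping the same gluing.

\end{document}
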